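\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,tikz-cd,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{chunk}[equation]{}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bN}{\mathbb N}\newcommand{\bZ}{\mathbb Z}
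\newcommand{\D}{\mathsf D}
\newcommand{\Dqc}{\mathsf D_{\mathsf{qc}}}
\newcommand{\gen}[1]{\overline{\langle #1\rangle}}
\newcommand{\fl}{\mathrm{fl}}\newcommand{\sbd}{\mathrm{sb}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Add}{Add}\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\Coprod}{Coprod}\DeclareMathOperator{\Loc}{Loc}

\begin{document}
\title[A gluing criterion for approximability]{A gluing criterion for approximable triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burke, Neeman and Pauwels showed that approximability passes from the outer categories of a recollement to the middle one, subject to a necessary vanishing condition. We replace their hypothesis on the kernel by one that is both necessary and sufficient, and we do the same for weak approximability.

Unlike the original theorem, the criterion applies to the decomposition of a scheme into an open subset and its complement. We deduce that $\Dqc(X)$ is approximable for every quasi-compact quasi-separated scheme or algebraic space, and more generally for every quasi-compact algebraic stack with quasi-finite separated diagonal. We also show by example that the kernel need not even be weakly approximable, and that approximability is not a local property of noncommutative schemes.
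\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\cD$ be a triangulated category with coproducts and a compact generator $G$, and give it the t-structure generated by $G$. Call an object $X$ \emph{approximable} if for every $m$ there is an exact triangle $E\to X\to D$ in which $D\in\cD^{\leq -m}$, and $E$ is built in finitely many steps from coproducts of finitely many shifts of $G$. If only the range of the shifts is bounded, call $X$ \emph{weakly approximable}. Neeman's notion of a (weakly) approximable category \cite{NeA} amounts to two conditions. The first is that $\cD$ is \emph{pre-approximable}, meaning $\Hom(G,\Sigma^nG)=0$ for $n\gg0$. The second is that every object of $\cD^-$ is (weakly) approximable.

Suppose that $\cD$ is the middle term of a recollement
\begin{equation}\label{rec}
\begin{tikzcd}[column sep=large]
\cD_F \arrow[r,"i_*"] &
\cD \arrow[l,shift left=4.3,"i^!"'] \arrow[l,shift right=4.3,"i^*"'] \arrow[r,"j^*"] &
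\cD_U. \arrow[l,shift left=4.3,"j_*"'] \arrow[l,shift right=4.3,"j_!"']
\end{tikzcd}
\end{equation}
Burke, Neeman and Pauwels \cite[Theorem 5.1]{BNP} proved that $\cD$ is approximable if it is pre-approximable and both $\cD_F$ and $\cD_U$ are approximable. Lank \cite[Theorem 1.1]{Lank} proved the analogue for weak approximability. Our main theorem contains both, and it assumes nothing about $\cD_U$, not even that it has a compact generator.

\begin{thmA}
For a recollement \eqref{rec} in which $\cD$ has a compact generator, the following are equivalent:
\begin{enumerate}
\item $\cD$ and $\cD_F$ are (weakly) approximable;
\item $\cD$ is (weakly) approximable and $\cD_F$ is pre-approximable;
\item $\cD$ is pre-approximable, $\cD_F$ is (weakly) approximable, and $j_!j^*X$ is a (weakly) approximable object of $\cD$ for every $X\in\cD^-$.
\end{enumerate}
\end{thmA}

The main implication is (3)$\Rightarrow$(1). Its point is that the approximations of $j_!j^*X$ may be taken in $\cD$, outside the image of $j_!$. When $j_!j^*$ factors suitably through a (weakly) approximable category, the last condition in (3) can be tested on a single object (Corollary~\ref{cor:factor}). The implication (2)$\Rightarrow$(1) is close to work of Zhu, Zheng and Fu \cite{ZZF}, who treat right t-exact localizations and recollements that extend by one step.

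The extra freedom matters in geometry. A quasi-compact open subset $Y\subset X$ with complement $Z$ gives a recollement of $\Dqc(X)$ with $\cD_F=\Dqc(Y)$ and $\cD_U=\D_{\mathsf{qc},Z}(X)$. The last category is not approximable in general \cite[Remark 8.1]{NeB}, so the theorem of \cite{BNP} does not apply. Theorem~A does apply, and it gives the following.

\begin{thmB}
If $X$ is a quasi-compact algebraic stack with quasi-finite and separated diagonal, then $\Dqc(X)$ is approximable. In particular this holds for every quasi-compact quasi-separated scheme or algebraic space.
\end{thmB}

Approximability was proved for quasi-compact \emph{separated} schemes by Neeman \cite{NeS}, \cite[Example 3.6]{NeA}. Weak approximability is known for quasi-compact quasi-separated schemes \cite[Theorem 3.2(iv)]{NeB} and algebraic spaces \cite[Corollary 1.2]{Lank}. An example of an approximable non-separated scheme appears in \cite[Remark 6.3]{JS}. Our proof uses none of these results, and needs neither noetherian approximation nor Chow's lemma. It also removes the separatedness hypothesis from Neeman's proof of the Bondal--Van den Bergh conjecture on strong generation \cite[Theorem 0.5]{NeS}; see Corollary~\ref{cor:strong}. This had been done by Jatoba \cite{Jat} for schemes that admit a separator. We do not treat stacks with non-separated diagonal.

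One might hope for cleaner statements than Theorem~A. One would be that approximability of $\cD$ and $\cD_F$ forces $\cD_U$ to be weakly approximable, as happens for schemes. Another, suggested by Theorem~B, would be that a pre-approximable category is approximable once it is covered by two approximable open charts, in the sense of~\ref{charts}. In the final section we show that both are false.

\begin{thmC}
\begin{enumerate}
\item There are a ring $R$ and a recollement with $\cD=\D(R)$ such that $\cD_F$ is approximable, while $\cD_U$ has a compact generator but is not weakly approximable.
\item There is a dg-algebra $A$ such that $\D(A)$ is weakly approximable and is covered by two approximable charts, but is not approximable.
\end{enumerate}
\end{thmC}

On the positive side, the local statement does hold when one of the two charts is homologically smooth (Proposition~\ref{prop:smooth}).

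\section{Notation and definitions}

All triangulated categories denoted by $\cD$ or $\cE$ have coproducts. The notation follows \cite{NeA,BNP}.

\begin{chunk}
For classes of objects $\cA,\cB$, we write $\cA*\cB$ for the class of middle terms of exact triangles $a\to x\to b$ with $a\in\cA$ and $b\in\cB$. This operation is associative. We write $\Add\cA$ for the coproducts, and $\smd\cA$ for the direct summands, of objects of $\cA$. Put $G[A,B]=\{\Sigma^{-i}G\mid A\le i\le B\}$. Then $\Coprod_n(G[A,B])$ is the $n$-fold $*$-product of $\Add(G[A,B])$, and $\Coprod(G[A,B])$ is the closure of $G[A,B]$ under coproducts and extensions. Their closures under direct summands are $\gen G_n^{[A,B]}$ and $\gen G^{[A,B]}$. The endpoints may be infinite.
\end{chunk}

\begin{chunk}\label{classes}
Let $G$ be a compact generator of $\cD$. We always use the t-structure with $\cD^{\le n}=\gen G^{(-\infty,n]}$, and we put
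\[
\cD^-=\bigcup_n\cD^{\le n},\qquad
\cD^{\sbd}=\bigcup_A\gen G^{[-A,A]},\qquad
\cD^{\fl}=\bigcup_A\gen G_A^{[-A,A]}.
\]
The superscripts stand for ``strongly bounded'' and ``finite level''. These three subcategories are thick and contain the compact objects.

Let $\cE$ have a compact generator $H$, and let $\psi\colon\cE\to\cD$ be exact and preserve coproducts. If $\psi H\in\cD^{\le b}$, then $\psi\cE^{\le n}\subset\cD^{\le n+b}$. If $\psi H\in\cD^{\sbd}$, then $\psi\cE^{\sbd}\subset\cD^{\sbd}$, and likewise for $\fl$. In particular the three subcategories do not depend on $G$.

A statement containing ``(weakly)'' is to be read twice. In the \emph{strong case} the word is omitted, $\cS_A=\gen G_A^{[-A,A]}$ and $\cS(\cD)=\cD^{\fl}$. In the \emph{weak case} it is kept, $\cS_A=\gen G^{[-A,A]}$ and $\cS(\cD)=\cD^{\sbd}$. In both cases $\cS_A$ is closed under coproducts and summands, and $\cS_A*\cS_B\subset\cS_{A+B}$.
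\end{chunk}

\begin{chunk}\label{pre}
Suppose $\cD$ is pre-approximable, and choose $c>0$ with $\Hom(G,\Sigma^nG)=0$ for $n\ge c$. Since $G$ is compact, $\Hom(G,\cD^{\le -c})=0$, and therefore
\[
\Hom(\cS_A,\cD^{\le -A-c})=0\qquad\text{for all }A.
\]
In particular $\Hom(P,\Sigma^nQ)=0$ for $n\gg0$ whenever $P$ and $Q$ are compact.
\end{chunk}

\begin{chunk}\label{approx}
The category $\cD$ is \emph{(weakly) approximable} if it is pre-approximable and $\cD^{\le0}\subset\cS_A*\cD^{\le-1}$ for some $A$. By \cite[Propositions 2.4 and 2.6]{NeA} this agrees with Neeman's definition and is independent of $G$. We use three known facts.
\begin{enumerate}[label=\alph*)]
\item If $\Hom(G,\Sigma^nG)=0$ for $n>0$, then $\cD$ is approximable \cite[Remark 3.3]{NeA}.
\item If $\Hom(G,\Sigma^nG)=0$ for $n>1$, then $\cD$ is weakly approximable \cite[Corollary 4.3]{BV}.
\item If $\cD$ is weakly approximable and $\Hom(G,\Sigma^nX)=0$ for $n\gg0$, then $X\in\cD^-$ \cite[Lemma 2.9 of the first arXiv version]{BNP}.
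\end{enumerate}
\end{chunk}

\begin{chunk}\label{recfacts}
In a recollement \eqref{rec} we write $\Gamma=j_!j^*$ and $L=i_*i^*$. These functors are idempotent and preserve coproducts, they satisfy $L\Gamma=0=\Gamma L$, and there are exact triangles $\Gamma X\to X\to LX$. The functors $i^*$ and $j_!$ preserve compact objects. If $G$ is a compact generator of $\cD$, then $i^*G$ is one of $\cD_F$, and we use it to define the classes of~\ref{classes} in $\cD_F$.

Any compact object $H\in\cD$ gives a recollement. In it $\cD_U=\Loc(H)$ is the localizing subcategory generated by $H$, and $\cD_F=H^\perp$ consists of the $X$ with $\Hom(H,\Sigma^nX)=0$ for all $n$.
\end{chunk}

\begin{chunk}\label{colim}
Let $\cD$ be compactly generated, and let $h$ be a homological functor from $\cD$ to abelian groups that preserves coproducts. Then $h(N)$ is the filtered colimit of the groups $h(P)$ over all maps $P\to N$ with $P$ compact \cite[\S2]{Kr}. Thus every element of $h(N)$ comes from some $h(P)$. If an element of $h(P)$ dies in $h(N)$, then $P\to N$ factors through a compact $Q$ such that the element dies in $h(Q)$.
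\end{chunk}

\section{Approximable objects}

In this section $\cD$ has a compact generator $G$. The arguments are modelled on Neeman's treatment of $\cD_c^-$ in \cite{NeA}, and a similar notion for subcategories is used in \cite{NeS}.

\begin{defn}
A class $\cC$ of objects is \emph{uniformly (weakly) approximable} if for every $m>0$ there is an $A$ with $\cC\subset\cS_A*\cD^{\le-m}$. An object $X$ is \emph{(weakly) approximable} if the class $\{X\}$ has this property.
\end{defn}

\begin{lemma}\label{lem:closure}
Suppose $\cD$ is pre-approximable.
\begin{enumerate}
\item If $\cB$ and $\cC$ are uniformly (weakly) approximable, then so are $\Sigma^{\pm1}\cB$, $\Add\cB$, $\cB*\cC$ and $\smd\cB$. In particular the (weakly) approximable objects form a thick subcategory of $\cD^-$.
\item Suppose that for every $m$ there is a (weakly) approximable $X_m$ with $X\in\{X_m\}*\cD^{\le-m}$. Then $X$ is (weakly) approximable.
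\item If $\cC$ is closed under coproducts and consists of (weakly) approximable objects, then it is uniformly (weakly) approximable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Shifts and coproducts are clear. Given $m$, choose $A$ with $\cC\subset\cS_A*\cD^{\le-m}$. Put $m'=\max(m,A+c)$, and choose $B$ with $\cB\subset\cS_B*\cD^{\le-m'}$. By~\ref{pre}, every object of $\cD^{\le-m'}*\cS_A$ is a split extension, so it lies in $\cS_A*\cD^{\le-m'}$. Hence
\[
\cB*\cC\subset\cS_B*\cD^{\le-m'}*\cS_A*\cD^{\le-m}\subset\cS_{A+B}*\cD^{\le-m}.
\]
If $X$ is a summand of $Y\in\cB$, then $Y^{(\bN)}\cong X\oplus Y^{(\bN)}$, so $X$ is the cone of an endomorphism of $Y^{(\bN)}$. Thus $\smd\cB\subset\Add\cB*\Sigma\Add\cB$, and the previous cases apply.

(2) This holds because $\cD^{\le-m}$ is closed under extensions.

(3) Otherwise there is an $m$, and for each $A$ an object $X_A\in\cC$ outside $\cS_A*\cD^{\le-m}$. The coproduct of the $X_A$ is (weakly) approximable. By (1), the class of its summands is uniformly so, which is a contradiction.
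\end{proof}

\begin{lemma}\label{lem:char}
The category $\cD$ is (weakly) approximable if and only if it is pre-approximable and every object of $\cD^-$ is (weakly) approximable.
\end{lemma}

\begin{proof}
For necessity, iterate the inclusion $\cD^{\le0}\subset\cS_A*\cD^{\le-1}$. For sufficiency, apply Lemma~\ref{lem:closure}(3) to $\cD^{\le0}$.
\end{proof}

\begin{lemma}\label{lem:functor}
Suppose $\cD$ is pre-approximable and $\cE$ has a compact generator $H$. Let $\psi\colon\cE\to\cD$ be an exact functor that preserves coproducts. If $\psi$ takes $\cS(\cE)$ to (weakly) approximable objects, then it preserves (weakly) approximable objects. This is the case when $\psi H\in\cS(\cD)$.
\end{lemma}

\begin{proof}
We have $\psi H\in\cD^{\le b}$ for some $b$. If $Y\in\cE$ is (weakly) approximable, then $\psi Y\in\psi\cS(\cE)*\cD^{\le b-m}$ for all $m$, and Lemma~\ref{lem:closure}(2) applies. The last sentence follows from~\ref{classes}.
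\end{proof}

\section{Gluing approximability}

Throughout this section we fix a recollement \eqref{rec} and a compact generator $G$ of $\cD$. Theorem~A rests on the following lemma. In the weak case we must cross arbitrarily many extensions without letting the constants grow. A closure argument is used for the same purpose in \cite{Lank}, where it is also credited to unpublished work of Pauwels.

\begin{lemma}\label{lem:key}
Suppose $\cD$ is pre-approximable and $\Gamma X$ is (weakly) approximable for every $X\in\cD^-$. Then $i_*$ takes $\cS(\cD_F)$ to (weakly) approximable objects.
\end{lemma}

\begin{proof}
The objects $G$ and $\Gamma G$ are (weakly) approximable, hence so is $LG$. Fix $A>0$. In the strong case $i_*\gen{i^*G}_A^{[-A,A]}\subset\gen{LG}_A^{[-A,A]}$, and Lemma~\ref{lem:closure}(1) finishes the proof.

Now consider the weak case. Choose $b\ge0$ with $\Gamma G,LG\in\cD^{\le b}$, let $m\ge A+c$, and put
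\[
\cZ=\{Z\in\cD^{\le-m}\mid LZ\in\cD^{\le-m}\}.
\]
This class contains $\cD^{\le-m-b}$ and is closed under $\Sigma$, $L$, coproducts and extensions. Lemma~\ref{lem:closure}(3) gives a $B\ge A$ with $\Gamma(\cD^{\le A+b})\subset\cS_B*\cZ$. Define
\[
\cQ=\{Q\in\cD\mid \cZ*\{Q\}\subset\cS_B*\cZ\}.
\]

The class $\cQ$ is closed under extensions. Indeed $\cS_B*\cS_B\subset\cS_B$ in the weak case, so for $Q_1,Q_2\in\cQ$ we have
\[
\cZ*\{Q_1\}*\{Q_2\}\subset\cS_B*\cZ*\{Q_2\}\subset\cS_B*\cZ.
\]
It is also closed under coproducts. Given $Q_\lambda\in\cQ$ and $Z\in\cZ$, any map $\bigoplus\Sigma^{-1}Q_\lambda\to Z$ factors as $\bigoplus\Sigma^{-1}Q_\lambda\to\bigoplus_\lambda Z\to Z$, where the first map is a coproduct of maps. The cone of the first map lies in $\cS_B*\cZ$, and the cone of the second lies in $\cZ$. By the octahedral axiom the cone of the composite lies in $\cS_B*\cZ$.

Next we show that $\Sigma^rLG\in\cQ$ for $|r|\le A$. Let $Z\to W\to\Sigma^rLG$ be an exact triangle with $Z\in\cZ$. By~\ref{pre}, the unit $\Sigma^rG\to\Sigma^rLG$ lifts to a map $\Sigma^rG\to W$. The cone $C$ of this lift sits in an exact triangle $Z\to C\to\Sigma^{r+1}\Gamma G$. It follows that $LC\cong LZ\in\cZ$ and that $\Gamma C\in\cD^{\le A+b}$. As $\Gamma C\cong\Gamma\Gamma C$, we get $\Gamma C\in\cS_B*\cZ$. So $C\in\cS_B*\cZ$, and therefore $W\in\cS_B*\cZ$.

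We conclude that $i_*\Coprod(i^*G[-A,A])\subset\cQ\subset\cS_B*\cD^{\le-m}$. Since $m$ can be arbitrarily large, these objects are weakly approximable. So are their summands, by Lemma~\ref{lem:closure}(1).
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (1) implies (2).

Assume (2). Then $\Hom(G,\Sigma^nLG)=\Hom(i^*G,\Sigma^ni^*G)=0$ for $n\gg0$, so $LG\in\cD^-$ by~\ref{approx}(c). Hence $i_*\cD_F^-\subset\cD^-$ and $\Gamma\cD^-\subset\cD^-$, and all of these objects are (weakly) approximable. If $Y\in\cD_F^-$, then $Y\cong i^*i_*Y$ is (weakly) approximable, by Lemma~\ref{lem:functor} applied to $i^*$. Lemma~\ref{lem:char} shows that $\cD_F$ is (weakly) approximable, so (3) holds.

Assume (3), and let $X\in\cD^-$. Then $i^*X\in\cD_F^-$ is (weakly) approximable. By Lemmas~\ref{lem:key} and~\ref{lem:functor}, so is $LX=i_*i^*X$. The triangle $\Gamma X\to X\to LX$ shows that $X$ is (weakly) approximable, and Lemma~\ref{lem:char} gives (1).
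\end{proof}

The next form of the theorem is the one we use in geometry.

\begin{cor}\label{cor:factor}
Suppose $\cD$ is pre-approximable and $\cD_F$ is (weakly) approximable. Let $\cE$ be a (weakly) approximable category with compact generator $H$. Suppose $j_!j^*\cong\psi\phi$, where $\phi\colon\cD\to\cE$ and $\psi\colon\cE\to\cD$ are exact and preserve coproducts. If $\phi G\in\cE^-$ and $\psi H\in\cS(\cD)$, then $\cD$ is (weakly) approximable.
\end{cor}

\begin{proof}
We have $\phi\cD^-\subset\cE^-$, so Lemma~\ref{lem:functor} verifies condition (3) of Theorem~A.
\end{proof}

\begin{chunk}\label{recover}
Suppose $\cD$ is pre-approximable and $\cD_U$ is weakly approximable, with compact generator $H$. Since $j_!H$ is compact, $\Hom(H,\Sigma^nj^*G)=\Hom(j_!H,\Sigma^nG)=0$ for $n\gg0$. Hence $j^*G\in\cD_U^-$ by~\ref{approx}(c). The theorems of Burke--Neeman--Pauwels and of Lank are therefore the case $\cE=\cD_U$, $\phi=j^*$, $\psi=j_!$ of Corollary~\ref{cor:factor}.
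\end{chunk}

When $\cD_U$ is weakly approximable, we obtain a complete description of when $\cD$ is approximable.

\begin{cor}
Suppose $\cD_U$ is weakly approximable. Then $\cD$ is approximable if and only if $\cD$ is pre-approximable, $\cD_F$ is approximable, and $j_!\cD_U^{\sbd}\subset\cD^{\fl}$.
\end{cor}

\begin{proof}
On either side of the equivalence $\cD$ is pre-approximable, so $j^*\cD^-\subset\cD_U^-$ by~\ref{recover}. There is a $b$ with $j_!\cD_U^{\le0}\subset\cD^{\le b}$. If the three conditions hold, then $\Gamma\cD^-\subset\cD^{\fl}*\cD^{\le b-m}$ for every $m$, and Theorem~A applies.

Conversely, let $\cD$ be approximable. Then $\Gamma G$, and hence $LG$, lies in $\cD^-$. So $\cD_F$ is pre-approximable, and it is approximable by Theorem~A. Finally, let $X\in j_!\cD_U^{\sbd}\subset\cD^{\sbd}$, and choose a triangle $E\to X\to D$ with $E\in\cD^{\fl}$ and $D\in\cD^{\le-m}$. For large $m$ the second map vanishes by~\ref{pre}, so $X$ is a summand of $E$.
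\end{proof}

\section{Gluing schemes and stacks}

In this section ``stack'' means a quasi-compact algebraic stack with quasi-finite and separated diagonal. All functors are derived.

\begin{chunk}\label{stackfacts}
We use the following results of Hall and Rydh \cite[Theorem A, \S2 and \S4]{HR1}.
\begin{enumerate}[label=\alph*)]
\item $\Dqc(X)$ has a compact generator. Compact objects are perfect, and the tensor product of a compact object with a perfect complex is compact.
\item For each compact $P$ there is an $r$ such that $\Hom(P,\Sigma^nM)=0$ for all $n>r$ and all quasi-coherent sheaves $M$.
\item If $f$ is representable, quasi-compact and quasi-separated, then $f_*$ preserves coproducts and satisfies flat base change and the projection formula.
\end{enumerate}
By (a) and (b), $\Dqc(X)$ is pre-approximable. By (a) and~\ref{classes}, $\Dqc(X)^{\fl}$ is closed under tensor products.

By (c), a quasi-compact open immersion $u\colon Y\to X$ with complement $Z$ gives a recollement of $\Dqc(X)$. It has $\cD_F=\Dqc(Y)$ and $L=u_*u^*$, while $\cD_U$ consists of the complexes supported on $Z$. We write $\Gamma_Z$ for its functor $\Gamma$. It commutes with flat pullback, and $\Gamma_ZM\cong M\otimes\Gamma_Z\cO$.
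\end{chunk}

\begin{chunk}\label{separable}
Let $f\colon W\to X$ be representable, separated, \'etale and quasi-compact. Then $W\times_XW$ is the disjoint union of the diagonal and a complement $W''$. By base change,
\[
f^*f_*N\cong N\oplus(p_2|_{W''})_*(p_1|_{W''})^*N,
\]
and the counit $\epsilon$ is the projection to the first summand. So $\epsilon$ has a natural section $\eta\colon N\to f^*f_*N$, as observed by Balmer \cite{Ba}. In particular $f_*$ is conservative, and $f^*$ preserves compact generators.

Suppose in addition that $f$ is an isomorphism over $Z_{\mathrm{red}}$, with $Z$ as in~\ref{stackfacts}. If $M$ is supported on $Z$, then the unit $M\to f_*f^*M$ is an isomorphism. Indeed, both sides vanish on $Y$. The map also becomes invertible after applying $f^*$, because $W''$ lies over $Y$.
\end{chunk}

For $f$ as in the first paragraph of~\ref{separable}, call an object of $\Dqc(W)$ \emph{liftable} if it is a summand of $f^*N$ for some $N\in\Dqc(X)^{\fl}$. Liftable objects are closed under shifts, summands and tensor products. The next proof is in the spirit of Higman's linearization trick. We write a function $g$ as a fraction once, and then handle all of its powers with a single cone.

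\begin{lemma}\label{lem:lift}
Let $Z'\subset W$ be the common zero set of global functions $g_1,\dots,g_t$. Then $\Gamma_{Z'}K$ is liftable for every compact $K\in\Dqc(W)$.
\end{lemma}

\begin{proof}
First let $t=1$ and $g=g_1$. The $\bZ[x]$-module $\bZ[x^{\pm1}]/\bZ[x]$ has the free resolution $x-\sigma\colon\bZ[x]^{(\bN)}\to\bZ[x]^{(\bN)}$, where $\sigma e_n=e_{n-1}$ and $\sigma e_0=0$. Pull this back along $g\colon W\to\mathbb A^1$ and tensor with $K$. We find that $\Sigma\Gamma_{Z'}K$ is the cone of
\[
g\otimes1-1\otimes\sigma\colon K^{(\bN)}\longrightarrow K^{(\bN)}.
\]

Apply~\ref{colim} to the functor $\Hom(K,f^*(-))$. There are a compact $P$ and maps $\pi\colon P\to f_*K$ and $\alpha\colon K\to f^*P$ with $f^*(\pi)\alpha=\eta$. Consider
\[
(\pi,\ f_*(g)\pi)\colon P\oplus P\longrightarrow f_*K.
\]
It sends the element $(\alpha g,-\alpha)$ of $\Hom(K,f^*(P\oplus P))$ to $\eta g-f^*f_*(g)\eta$, which is zero by naturality. By~\ref{colim} again, there are a compact $Q$ and maps $s,a\colon P\to Q$ and $\rho\colon Q\to f_*K$ such that
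\[
\rho s=\pi,\qquad \rho a=f_*(g)\pi,\qquad f^*(s)\alpha g=f^*(a)\alpha.
\]
Put $\beta=f^*(s)\alpha$, $\alpha'=\epsilon f^*(\pi)$ and $\beta'=\epsilon f^*(\rho)$. Then
\[
\alpha'\alpha=\beta'\beta=1,\qquad f^*(a)\alpha=\beta g,\qquad
\beta'f^*(s)=\alpha',\qquad \beta'f^*(a)=g\alpha'.
\]
These identities exhibit the morphism $g\otimes1-1\otimes\sigma$ as a retract of the pullback of
\[
a\otimes1-s\otimes\sigma\colon P^{(\bN)}\longrightarrow Q^{(\bN)}.
\]
The cone $N$ of this last map lies in $\Dqc(X)^{\fl}$. Completing to morphisms of triangles gives maps $\Sigma\Gamma_{Z'}K\to f^*N\to\Sigma\Gamma_{Z'}K$, whose composite is invertible by the five lemma. This settles the case $t=1$.

In general $\Gamma_{Z'}\cO\cong\Gamma_1\otimes\dots\otimes\Gamma_t$, where $\Gamma_l=\Gamma_{\{g_l=0\}}\cO$. The perfect complex $K$ is a summand of $K\otimes K^\vee\otimes K$. So $\Gamma_{Z'}K$ is a summand of
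\[
(K\otimes\Gamma_1)\otimes(K^\vee\otimes K\otimes\Gamma_2\otimes\dots\otimes\Gamma_t).
\]
Since $K^\vee\otimes K$ is compact, both factors are liftable by induction on $t$.
\end{proof}

\begin{prop}\label{prop:nbhd}
Let $Y\subset X$ be a quasi-compact open substack with complement $Z$, and let $G$ be a compact generator of $\Dqc(X)$. Let $f\colon W\to X$ be representable, separated, \'etale, quasi-compact, and an isomorphism over $Z_{\mathrm{red}}$. Suppose $Z'=f^{-1}Z$ is the common zero set of finitely many global functions on $W$. Then $\Gamma_ZG\in\Dqc(X)^{\fl}$. If moreover $\Dqc(Y)$ and $\Dqc(W)$ are approximable, then so is $\Dqc(X)$.
\end{prop}

\begin{proof}
Put $M=\Gamma_ZG$. By Lemma~\ref{lem:lift}, the identity of $f^*M\cong\Gamma_{Z'}f^*G$ factors through $f^*N$ for some $N\in\Dqc(X)^{\fl}$. Since $f^*M$ is supported on $Z'$, this factorization refines to
\[
f^*M\longrightarrow f^*\Gamma_ZN\longrightarrow f^*N\longrightarrow f^*M,
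\]
where the middle map is the pullback of the counit. By~\ref{separable}, $f^*$ is bijective on morphisms whose target is supported on $Z$. Hence the outer two maps come from $X$, and the resulting composite $M\to\Gamma_ZN\to N\to M$ is the identity. Thus $M\in\Dqc(X)^{\fl}$.

For the last assertion take $\cE=\Dqc(W)$, $H=f^*G$, $\phi=f^*$ and $\psi=f_*\Gamma_{Z'}$. By~\ref{separable} we have $\psi\phi\cong f_*f^*\Gamma_Z\cong\Gamma_Z$, and so $\psi H\cong M$. Corollary~\ref{cor:factor} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
By \cite[Theorem 4.1]{HR2} there are morphisms $V\xrightarrow{v}W\xrightarrow{p}X$ with the following properties. The scheme $V$ is affine, $v$ is finite, faithfully flat and finitely presented, and $p$ is a representable, separated Nisnevich covering of finite presentation. By \cite[Proposition 3.3 and the proof of Lemma 3.4]{HR2}, there are quasi-compact open substacks
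\[
\emptyset=X_0\subset\dots\subset X_r=X\qquad\text{and}\qquad W_l\subset p^{-1}X_l
\]
such that $W_l\to X_l$ is an isomorphism over $(X_l\smallsetminus X_{l-1})_{\mathrm{red}}$. (For a scheme, one may take the $W_l$ to be the members of a finite affine cover.) We check the hypotheses of Proposition~\ref{prop:nbhd} for each $W_l\to X_l$. The theorem then follows by induction on $l$.

Let $K$ be the dual of the vector bundle $v_*\cO_V$. The projection formula gives $\Hom(K,\Sigma^nM)=H^n(V,v^*M)$. So $K$ is a compact generator of $\Dqc(W)$, and $\Hom(K,\Sigma^nK)=0$ for $n>0$. By~\ref{approx}(a), $\Dqc(W)$ is approximable. The category $\Dqc(W_l)$ is pre-approximable, so it is approximable by the implication (2)$\Rightarrow$(1) of Theorem~A.

It remains to see that the complement of a quasi-compact open $W'\subset W$ is cut out by finitely many global functions. Write $v^{-1}W'$ as the union of the non-vanishing loci of $h_1,\dots,h_t\in\cO(V)$. A point $w$ lies outside $W'$ if and only if each $h_l$ acts nilpotently on the fibre of $v_*\cO_V$ at $w$. This holds if and only if the non-leading coefficients of the characteristic polynomials of the $h_l$ vanish at $w$. These coefficients are global functions on $W$.
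\end{proof}

\begin{cor}\label{cor:strong}
Let $X$ be a quasi-compact quasi-separated scheme that is covered by spectra of rings of finite global dimension. Then $\D_{\mathsf{perf}}(X)$ has a strong generator. This applies to every regular noetherian scheme of finite dimension.
\end{cor}

\begin{proof}
Let $G$ be a compact generator. We claim that $u_*\Dqc(Y)^{\fl}\subset\Dqc(X)^{\fl}$ for every quasi-compact open immersion $u\colon Y\to X$. Factoring $u$, we may assume that $X=Y\cup W$ with $W$ affine. Then $u_*u^*G\in\Dqc(X)^{\fl}$ by Proposition~\ref{prop:nbhd}, and the claim follows from~\ref{classes}.

Choose a finite cover by spectra of rings of global dimension at most $d$. For such a ring, $\D(R)=\gen R_{d+1}^{(-\infty,\infty)}$ by \cite[Theorem 8.3]{Ch}. Let $u\colon Y\to X$ be an intersection of members of the cover. For every $M\in\Dqc(X)$ we obtain $u_*u^*M\in\gen{u_*\cO_Y}_{d+1}^{(-\infty,\infty)}$, and $u_*\cO_Y\in\Dqc(X)^{\fl}$ by the claim. Mayer--Vietoris triangles build $M$ from the objects $u_*u^*M$ in a number of steps that depends only on the cover. Hence $\Dqc(X)=\gen G_N^{(-\infty,\infty)}$ for some $N$. By \cite[Proposition 2.2.4]{BVdB}, $G$ strongly generates the compact objects.
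\end{proof}

\section{Gluing dg-algebras}

In this section $k$ is an infinite field, and modules are right modules. We begin with a positive result, and then prove Theorem~C.

\begin{chunk}\label{charts}
Let $H_1,H_2\in\cD$ be compact objects with
\[
\Hom(H_1,\Sigma^nH_2)=0=\Hom(H_2,\Sigma^nH_1)\qquad\text{for all }n.
\]
We then say that $\cD$ is \emph{covered by the two charts} $H_1^\perp$ and $H_2^\perp$. A cover of a scheme by two quasi-compact open subsets is the motivating example. By compactness, there are no nonzero maps between $\Loc(H_1)$ and $\Loc(H_2)$ in either direction. We write $\Gamma_l$ and $L_l$ for the functors of~\ref{recfacts} attached to $H_l$.
\end{chunk}

The following proof adapts the familiar argument with a resolution of the diagonal, as in \cite[Theorem 3.1.4]{BVdB}.

\begin{prop}\label{prop:smooth}
Let $A$ be a dg-algebra over $k$ with $H^n(A)=0$ for $n\gg0$, and let $\D(A)$ be covered by the charts $H_1^\perp$ and $H_2^\perp$. Suppose that $H_1^\perp$ is approximable, and that $H_2^\perp=\D(B)$ for a homological epimorphism $A\to B$ with $B$ homologically smooth. Then $\D(A)$ is approximable.
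\end{prop}

\begin{proof}
Let $X\in\D(A)^-$ and $M=\Gamma_1X$. By Theorem~A it suffices to show that $M$ is approximable. Since $H_1^\perp$ is pre-approximable, $L_1A$ has bounded-above cohomology. Hence so do $\Gamma_1A$ and $M$. It follows that $M\otimes_kA$ lies in $\Add(A(-\infty,b])$ for some $b$, so it is approximable.

The $B$-bimodule $B$ is compact and is isomorphic to $B\otimes_AB\otimes_AB$. By~\ref{colim}, it is a summand of $B\otimes_AP\otimes_AB$ for some compact $A$-bimodule $P$. The object $N=M\otimes_AP$ lies in the thick subcategory generated by $M\otimes_kA$, so it is approximable. Since $M\in H_2^\perp=\D(B)$, the identity of $M$ factors through $N\otimes_AB=L_2N$. The map $M\to L_2N$ lifts to $N$, because $\Hom(M,\Sigma\Gamma_2N)=0$. Thus $M$ is a summand of $N$.
\end{proof}

\begin{chunk}\label{seq}
Both counterexamples use the same construction. Given homomorphisms of dg-algebras $B\to A_n$ for $n\ge1$, let
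\[
A=\Big\{(b,(a_n))\in B\times\prod_n A_n\ \Big|\ a_n\text{ is the image of }b\text{ for almost all }n\Big\}.
\]
The units of the $A_n$ are central idempotents $e_n\in A$. For a dg-module $X$, put $X_n=Xe_n$ and $X_\infty=X/\bigoplus X_n$. These functors are exact and preserve coproducts. Each $X_n$ is a summand of $X$, and there is an exact triangle
\[
\bigoplus_n X_n\longrightarrow X\longrightarrow X_\infty.
\]
Restriction of scalars embeds $\D(A_n)$ and $\D(B)$ fully faithfully in $\D(A)$. The image of $\D(B)$ consists of the $X$ with $X_n\cong0$ for all $n$.
\end{chunk}

\begin{proof}[Proof of Theorem C\textup{(1)}]
Let $\Lambda_n$ be the finite-dimensional algebra whose category of indecomposable projectives is the path category of $P_0\to P_1\to\dots\to P_{2n}$, modulo the relations that each composite $P_{2l}\to P_{2l+1}\to P_{2l+2}$ is zero. The nonzero paths are those of length at most one, together with those from $P_{2l-1}$ to $P_{2l+1}$. Let $C_l$ be the complex $P_{2l}\to P_{2l+1}\to P_{2l+2}$ in degrees $-2,-1,0$, and put
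\[
H_n=P_0\oplus\bigoplus_{l=0}^{n-1}(P_{2l+1}\oplus C_l).
\]
Since $P_{2l+2}$ is built from $C_l$, $P_{2l+1}$ and $P_{2l}$, the complex $H_n$ generates $\D(\Lambda_n)$.

Let $R_n$ be the endomorphism ring of the direct sum of the three terms of $H_n$. It is Morita equivalent to $\Lambda_n$. Put $B=\End_{\Lambda_1}(P_0\oplus P_1\oplus P_2)$, and let $C\in\D(B)$ correspond to $C_0$. The terms and differentials of $H_n$ define a homomorphism $B\to R_n$ for which $C\otimes_BR_n$ corresponds to $H_n$. Let $R$ be the ring obtained from these homomorphisms by~\ref{seq}. It is a $B$-algebra, and we take the recollement of $\D(R)$ attached to $H=C\otimes_BR$.

If $X\in H^\perp$, then $X_n\cong0$ for all $n$, because $H_n$ is a summand of $H$. Hence $\cD_F$ is the subcategory $C^\perp$ of $\D(B)$. Now $C$ is the projective resolution of a simple module without self-extensions. In the recollement of $\D(B)$ attached to $C$, we therefore have $\Gamma B=\mathrm{RHom}(C,B)\otimes_kC$, which is compact. So $C^\perp$ is pre-approximable, and it is approximable by Theorem~A.

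To treat $\cD_U$, consider the complex
\[
Y_n=(P_1\to P_3\to\dots\to P_{2n-1}\to P_{2n})
\]
in degrees $0,\dots,n$. It has $H^n(Y_n)\neq0$. Fix $0\le l<n$, and let $P'$ be the term of $Y_n$ that follows $P_{2l+1}$. The complex $\Hom^\bullet(P_{2l+1},Y_n)$ is spanned by the identity of $P_{2l+1}$ and the path $y\colon P_{2l+1}\to P'$, and it is acyclic. The complex $\Hom^\bullet(C_l,Y_n)$ has a basis consisting of these two elements and the paths $x\colon P_{2l}\to P_{2l+1}$ and $z\colon P_{2l+2}\to P'$. Its differential is given by $1\mapsto y\pm x$ and $z\mapsto\pm y$, so it is acyclic too. Finally $\Hom^\bullet(P_0,Y_n)$ is $k$ in degree $0$.

Thus $Y=\bigoplus Y_n$ lies in $\cD_U=\Loc(H)$, and $\Hom(H,\Sigma^iY)=0$ for $i\neq0$. If $\cD_U$ were weakly approximable, \ref{approx}(c) would give $Y\in\gen H^{(-\infty,b]}$ for some $b$. The cohomology of $Y$ would then be bounded above, which it is not.
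\end{proof}

For the second example, let $C_n$ now denote the curve obtained from $\mathbb P^1_k$ by replacing the local ring at $0$ by $k+t^{2n+1}k[t]_{(t)}$. Fix distinct rational points $p,q,x\ne0$ of $\mathbb P^1_k$. A nonconstant rational function that is regular at the cusp has degree greater than $2n$. Therefore
\begin{equation}\label{sections}
H^0(C_n,\cO(mp+mq))=k\qquad\text{for }0\le m\le n.
\end{equation}
The curves $C_n\smallsetminus p$ and $C_n\smallsetminus q$ are affine. So $G_n=\cO\oplus\cO_p\oplus\cO_q$ is a compact generator of $\Dqc(C_n)$, where $\cO_p$ and $\cO_q$ are skyscraper sheaves.

\begin{lemma}\label{lem:curves}
Fix $N$, and let $E_n\in\Coprod_N(G_n[-N,N])$ for each $n$. Then the skyscraper sheaf $\cO_x$ cannot be a summand of $\cH^0(E_n)$ for every $n$.
\end{lemma}

\begin{proof}
Let $\cA=\prod_n\mathrm{QCoh}(C_n)$. Let $\cT\subset\cA$ be the Serre subcategory of those $(F_n)$ for which there is an $m$ such that the ideal $\cO(-mp-mq)$ annihilates $F_n$ for all $n\ge m$. Let $\cV\subset\cA/\cT$ be the full subcategory of objects isomorphic to $(V_n\otimes_k\cO)$, for some vector spaces $V_n$.

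A morphism $(V_n\otimes\cO)\to(V'_n\otimes\cO)$ in $\cA/\cT$ is represented by maps
\[
V_n\otimes\cO(-mp-mq)\longrightarrow V_n'\otimes\cO,
\]
given for one $m$ and all large $n$. By \eqref{sections} these come from linear maps $V_n\to V'_n$. Hence $\cV$ is closed under kernels and cokernels.

The same is then true of the extension closure $\cW$ of $\cV$, by the following standard induction. Say that an object has length $\le l$ if it has a filtration with $l$ quotients in $\cV$. We claim that if $F$ and $F'$ have lengths $\le l$ and $\le l'$, then any $h\colon F\to F'$ has kernel of length $\le l$ and cokernel of length $\le l'$. We induct on $l+l'$, the case $l=l'=1$ being known. If $l'>1$, choose $F''\subset F'$ in $\cV$ with quotient of length $\le l'-1$, and let $F_0=\ker(F\to F'/F'')$. Then $\ker h=\ker(F_0\to F'')$, and $\operatorname{coker}h$ is an extension of $\operatorname{coker}(F\to F'/F'')$ by $\operatorname{coker}(F_0\to F'')$. The case $l>1$ is dual.

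If all the $E_n$ lie in $\Add(G_n[-N,N])$, then $(\cH^iE_n)_n\in\cV$ for every $i$. For the $E_n$ of the lemma, long exact sequences now give $(\cH^0E_n)_n\in\cW$.

The exact functor $(F_n)\mapsto\prod F_{n,x}/\bigoplus F_{n,x}$, formed from the stalks at $x$, annihilates $\cT$. A sequence of uniformizers at $x$ acts injectively on the image of each object of $\cV$, and hence on the image of each object of $\cW$. But it annihilates the nonzero image of $(\cO_x)_n$. So $(\cO_x)_n$ is not a summand of an object of $\cW$.
\end{proof}

\begin{proof}[Proof of Theorem C\textup{(2)}]
Let $A_n$ be the endomorphism dg-algebra of the direct sum of injective resolutions of $\cO$, $\cO_p$ and $\cO_q$. We identify $\D(A_n)$ with $\Dqc(C_n)$, so that $A_n$ corresponds to $G_n$. The three projections give a homomorphism $k^3\to A_n$, and we form $A$ as in~\ref{seq}. Its cohomology lies in degrees $0$ and $1$, so $\D(A)$ is weakly approximable by~\ref{approx}(b). Let $\varepsilon_p,\varepsilon_q\in A$ be the idempotents attached to $\cO_p$ and $\cO_q$. The compact objects $H_1=\varepsilon_pA$ and $H_2=\varepsilon_qA$ satisfy the condition in~\ref{charts}.

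\emph{The charts are approximable.} By symmetry it suffices to treat $H_1^\perp$, with its compact generator $G'=L_1A$. Let $R_n=\cO(C_n\smallsetminus p)$. The functors of~\ref{seq} preserve both $\Loc(H_1)$ and $H_1^\perp$, so they commute with $L_1$. For $X\in H_1^\perp$, the object $X_n$ lies in $\cO_p^\perp\simeq\D(R_n)$. In particular $G'_n=R_n\oplus\cO_q$, while $G'_\infty=k^3(1-\varepsilon_p)$. It follows that $H^i(G')=0$ for $i>1$, so $H_1^\perp$ is pre-approximable.

Let $X\in(H_1^\perp)^-$, and choose $b$ with $H^i(X)=0$ for $i>b$. Each $X_n$ is represented by a complex of free $R_n$-modules in degrees $\le b$, and $R_n$ is a summand of $G'$. Brutal truncations show that the class of all the $X_n$ is uniformly approximable in $H_1^\perp$. So $\bigoplus X_n$ is approximable. Taking $X=G'$, we deduce that $G'_\infty$ is approximable. For general $X$, the object $X_\infty$ is a summand of an object of $\Add(G'_\infty(-\infty,b])$, so it is approximable by Lemma~\ref{lem:closure}(1) and (2). Hence $X$ is approximable, and Lemma~\ref{lem:char} applies.

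\emph{The category $\D(A)$ is not approximable.} Let $Y=\bigoplus Y_n$, where $Y_n=\cO_x\in\Dqc(C_n)$. Its cohomology lies in degree $0$, so $Y\in\D(A)^-$ by~\ref{approx}(c). If $\D(A)$ were approximable, there would be an exact triangle $E\to Y\to D$ with $E\in\gen A_N^{[-N,N]}$ for some $N$, and $D\in\D(A)^{\le-2}$. The cohomology sheaves of $D_n$ lie in degrees $\le-2$, so $\cH^0(E_n)\cong\cO_x$ for all $n$. But $E_n$ is a summand of an object of $\Coprod_N(G_n[-N,N])$. This contradicts Lemma~\ref{lem:curves}.
\end{proof}

In this example $\Gamma_1\cong\Gamma_1L_2$ factors through the approximable category $H_2^\perp$. So the condition on $\psi H$ in Corollary~\ref{cor:factor} cannot be omitted, even when $\phi$ is a localization.

\end{document}
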